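\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\scrM{{\mathcal M}}
\def\scrQ{{\mathcal Q}}
\def\scrT{{\mathcal T}}
\def\ML{{\mathcal{ML}}}
\def\e{\mathrm{e}}
\def\SL{\operatorname{SL}}
\def\Mod{\operatorname{Mod}}
\def\sys{\operatorname{sys}}
\def\area{\operatorname{area}}
\def\carea{c_{\mathrm{area}}}

\title{Extreme value laws for the earthquake flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far a typical earthquake path travels into the thin part of the moduli space of closed hyperbolic surfaces of genus $g\geq 2$. Starting from any surface in a random direction, the smallest systole encountered up to time $T$ is $\exp(-Z_T\sqrt T)$, where $Z_T$ converges in distribution. The limit is independent of the initial surface, and its tail is given by a Siegel--Veech constant. The proof rests on a uniform comparison between short geodesics and flat cylinders under Mirzakhani's conjugacy.
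\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

Thurston's earthquakes extend the twisting of a hyperbolic surface along a simple closed geodesic to arbitrary measured laminations. They were central to Kerckhoff's solution of the Nielsen realisation problem \cite{Kerckhoff}, and they define a flow on the bundle of unit length laminations over moduli space. Minsky and Weiss \cite{MW} established quantitative non-divergence for this flow. Mirzakhani \cite{Mirzakhani} proved that it is measurably conjugate to the Teichm\"uller horocycle flow, and hence ergodic. Her conjugacy was extended to all laminations by Calderon and Farre \cite{CF1,CF2}.

For horocycle flows, excursions to infinity are governed by logarithm laws, proved by Athreya and Margulis \cite{AM} on spaces of lattices and by Athreya \cite{Athreya} on moduli spaces. The fluctuations around the logarithm law were found by Kirsebom and Mallahi-Karai \cite{KM} for the modular surface, and by Marklof and Pollicott \cite{MP} for all hyperbolic surfaces of finite area.

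Results of this type do not pass through Mirzakhani's conjugacy, which is discontinuous and does not preserve the underlying Riemann surface. In fact Fu \cite{Fu} discovered, using continued fractions, that on the once-punctured torus the excursions of a typical earthquake path exceed every multiple of $\sqrt t$. This leaves the problem of finding the scale of the excursions in higher genus, and their distribution at that scale. We solve it here for all closed surfaces.

Let $S$ be a closed oriented surface of genus $g\geq 2$, with Teichm\"uller space $\scrT$, mapping class group $\Mod$ and moduli space $\scrM=\scrT/\Mod$. We write $d_\scrM$ for the Teichm\"uller distance on $\scrM$, and $\sys(X)$ for the length of a shortest closed geodesic on $X$. For $\lambda$ in the space $\ML$ of measured laminations, $\ell_\lambda(X)$ is its hyperbolic length and $E_{t\lambda}X$ is the earthquake of $X$ along $\lambda$ at time $t$. A random lamination is said to have an {\em absolutely continuous direction} if the law of its projective class is absolutely continuous with respect to the Lebesgue measure class. Finally, $\carea(g)$ is the area Siegel--Veech constant of the principal stratum of quadratic differentials; see \eqref{carea}.

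\begin{thm}\label{mainthm}
There is a probability density $p_g$ on $(0,\infty)$ with the following property. Let $X\in\scrT$, and let $\lambda$ be a random lamination with $\ell_\lambda(X)=1$ and absolutely continuous direction. Then, for all $s>0$ and $Y\in\scrM$,
\begin{equation}\label{main1}
\lim_{T\to\infty}\PP\Big(\min_{0\leq t\leq T}\sys(E_{t\lambda}X)<\e^{-s\sqrt T}\Big)=\int_s^\infty p_g(u)\,du
\end{equation}
and
\begin{equation}\label{main2}
\lim_{T\to\infty}\PP\Big(\max_{0\leq t\leq T}d_\scrM(Y,E_{t\lambda}X)>s\sqrt T\Big)=\int_{2s}^\infty p_g(u)\,du .
\end{equation}
The function $s^3p_g(s)$ is positive and non-decreasing, and
\begin{equation}\label{main3}
\lim_{s\to\infty}s^3p_g(s)=\frac{\carea(g)}{6g-6}.
\end{equation}
\end{thm}

Equivalently, the time needed to pinch some curve to length $\epsilon$, divided by $\log^2(1/\epsilon)$, has a non-degenerate limit distribution as $\epsilon\to0$.

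\begin{remark}
The surface $X$ may also be random, and may depend on $\lambda$ in any way. In particular, Theorem \ref{mainthm} holds for initial data that are absolutely continuous with respect to Mirzakhani's invariant measure. Theorem \ref{thmEVL} gives the corresponding law for the earthquake-invariant measure attached to any ergodic $\SL(2,\RR)$-invariant probability measure on quadratic differentials. It also describes the times, depths and topological types of all the deep excursions jointly.
\end{remark}

\begin{remark}
A Teichm\"uller horocycle moves a distance at most $\log(1+T)$ in time $T$. Hence \eqref{main2} remains true when $Y$ is replaced by the position at time $t$ of the horocycle conjugate to the earthquake path. This measures how far Mirzakhani's conjugacy displaces a typical orbit.
\end{remark}

The proof has three parts. The first is deterministic. We show that the curves which become short along an earthquake path are the core curves of wide flat cylinders of the conjugate quadratic differential. A cylinder of horizontal width $W$ produces a geodesic of minimal length $\e^{-W/2}$, up to a factor depending only on $g$. The second part is a scaling argument for the times at which wide cylinders become vertical. Here we use the method of Marklof and Pollicott \cite{MP}, in which the geodesic flow turns a shrinking Poincar\'e section into a fixed one; related sections appear in \cite{AChaika,ACheung}. The third part shows that the renormalised differentials equidistribute even when the initial surface is fixed.

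Section \ref{secHitting} sets up the hitting time problem for flat cylinders. The comparison with hyperbolic geometry is proved in Section \ref{secCylinders}, and the equidistribution statement in Section \ref{secSingle}. Section \ref{secTail} treats the tails of the limit density, and Section \ref{secExample} computes it in closed form for a Teichm\"uller curve in genus three. In Section \ref{secExtreme} we prove the general limit law and deduce Theorem \ref{mainthm}.

\section{Hitting time statistics}\label{secHitting}

Let $\scrQ$ be the bundle of unit area holomorphic quadratic differentials over $\scrT$. Away from its zeros, $q\in\scrQ$ has flat coordinates $(x,y)$, defined up to sign and translation. Its horizontal and vertical measured foliations are $h(q)=|dy|$ and $v(q)=|dx|$. We identify measured foliations with measured laminations, and write $i(\cdot,\cdot)$ for the intersection number. The group $\SL(2,\RR)$ acts on $\scrQ$ through the flat coordinates, and we put
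\begin{equation}
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a_T=\begin{pmatrix}T^{-1/2}&0\\0&T^{1/2}\end{pmatrix}.
\end{equation}

By a {\em curve} we mean an isotopy class of essential simple closed curves on $S$. A curve $\gamma$ is a {\em cylinder curve} of $q$ if it is represented by a closed geodesic that avoids the zeros. These geodesics then sweep out a maximal open flat cylinder, each of whose two boundary components contains a zero. Denote its area by $A_\gamma(q)$, and the holonomy of its core by $(x_\gamma,y_\gamma)$ with $y_\gamma\geq0$. Thus
\[
|x_\gamma|=i(\gamma,v(q)),\qquad y_\gamma=i(\gamma,h(q)).
\]
If $y_\gamma>0$, define the {\em time} and the {\em width} of $\gamma$ by
\begin{equation}
\tau_\gamma(q)=-\frac{x_\gamma}{y_\gamma},\qquad W_\gamma(q)=\frac{A_\gamma}{y_\gamma}.
\end{equation}
The cylinder is vertical in $u_tq$ when $t=\tau_\gamma(q)$, and $W_\gamma$ is the length of a horizontal segment crossing it. If $\gamma$ is not a cylinder curve we set $A_\gamma=W_\gamma=0$. Horizontal cylinders are disregarded. We have
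\begin{equation}\label{scaling}
\begin{aligned}
\tau_\gamma(u_tq)&=\tau_\gamma(q)-t, & W_\gamma(u_tq)&=W_\gamma(q),\\
\tau_\gamma(a_Tq)&=T^{-1}\tau_\gamma(q),\quad & W_\gamma(a_Tq)&=T^{-1/2}W_\gamma(q).
\end{aligned}
\end{equation}

Since $A_\gamma\leq1$, the conditions $W_\gamma\geq w>0$ and $|\tau_\gamma|\leq b$ imply $y_\gamma\leq1/w$ and $|x_\gamma|\leq b/w$. They therefore hold for only finitely many curves. Put
\begin{equation}\label{Mdef}
M(q)=\sup\{W_\gamma(q):0\leq\tau_\gamma(q)\leq1\},
\end{equation}
with $\sup\emptyset=0$. The supremum is attained whenever it is positive.

\begin{lem}\label{lemCont}
Suppose $q_n\to q$ within one stratum of $\scrQ$.
\begin{enumerate}
\item[(i)] For each $L$, only finitely many curves have flat length at most $L$ on some $q_n$.
\item[(ii)] For every curve $\gamma$ we have $A_\gamma(q_n)\to A_\gamma(q)$. If the limit is positive, the holonomies converge up to sign.
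\item[(iii)] $\limsup M(q_n)\leq M(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
A triangulation of $q$ by saddle connections persists on $q_n$ for large $n$. It yields piecewise affine homeomorphisms $\phi_n:q\to q_n$ which preserve the zeros and the marking, and whose derivatives tend uniformly to the identity. Flat lengths on $q_n$ and $q$ are therefore uniformly comparable, which gives (i).

For (ii), consider a cylinder with core $\gamma$, on either $q$ or $q_n$, whose area is bounded below. Its circumference and height are bounded above and below. Its image under $\phi_n^{\pm1}$ is an annulus without zeros, whose developing map differs from that of the cylinder by $o(1)$ on a fundamental domain. The image therefore contains a flat cylinder with the same holonomy and height up to $o(1)$. Applying this in both directions proves (ii).

For (iii), suppose $M(q_n)\geq w>0$ along a subsequence. By (i) we may assume that a single curve $\gamma$ satisfies $W_\gamma(q_n)\geq w$ and $0\leq\tau_\gamma(q_n)\leq1$. Then $y_\gamma(q_n)$ is at least $2^{-1/2}$ times the flat length of $\gamma$, so $A_\gamma(q_n)\geq wy_\gamma(q_n)$ is bounded below. Now (ii) gives $M(q)\geq w$.
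\end{proof}

From now on $\nu$ is an ergodic $\SL(2,\RR)$-invariant probability measure on $\scrQ/\Mod$. It is carried by a single stratum. By the Howe--Moore theorem, the flows $a_T$ and $u_t$ are mixing for $\nu$. By rotation invariance, $\nu$-almost every $q$ has no saddle connection in any given direction. The main example is the normalised Masur--Veech measure $\mu$ on the principal stratum \cite{Masur82,Veech86}.

We need the Siegel--Veech formula \cite{Veech98,EM,EKZ}. There is a finite measure $m_\nu$ on $(0,1]$ such that, for all Borel $f\geq0$,
\begin{equation}\label{SV}
\int\sum_\gamma f(x_\gamma,y_\gamma,A_\gamma)\,d\nu(q)=\int_{(0,1]}\int_{y>0}f(x,y,A)\,dx\,dy\,m_\nu(dA),
\end{equation}
where the sum is over cylinder curves. This measure is non-zero, since every $q$ has a cylinder \cite{Masur86}.

The times at which the horocycle through $q$ meets the section formed by differentials with a vertical cylinder of width at least one make up the set
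\begin{equation}
\Theta(q)=\{\tau_\gamma(q):W_\gamma(q)\geq1\}\subset\RR .
\end{equation}
By \eqref{scaling}, this is a stationary simple point process when $q$ is distributed according to $\nu$. Let $\kappa_\nu$ be its intensity. The triangle $\{0<y\leq A,\ 0\leq-x\leq y\}$ has area $A^2/2$, so \eqref{SV} gives
\begin{equation}\label{kappa}
0<\kappa_\nu\leq\frac12\int A^2\,m_\nu(dA).
\end{equation}
The upper bound is attained if almost surely no two cylinders are parallel. Let $\eta$ be the gap following the origin under the Palm distribution $\PP^0$ of $\Theta$, and define
\begin{equation}\label{Psidef}
\Psi_\nu(r)=\kappa_\nu\,\PP^0(\eta>r),\qquad
p_\nu(s)=\frac1{2s^3}\,\Psi_\nu\Big(\frac1{4s^2}\Big).
\end{equation}

\begin{prop}\label{propLaw}
If $q$ is distributed according to $\nu$, then $\frac12M(q)$ has the probability density $p_\nu$ on $(0,\infty)$.
\end{prop}

\begin{proof}
By ergodicity of $u_t$, the set $\Theta(q)$ is almost surely unbounded above. The Palm inversion formula \cite[Chapter 3]{DVJ} states that its first non-negative point $\xi(q)$ has the probability density $\Psi_\nu$.

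Given $s>0$, put $T=1/(4s^2)$. By \eqref{scaling}, $M(a_Tq)\geq2s$ holds if and only if $\xi(q)\leq T$. Since $\nu$ is $a_T$-invariant,
\[
\nu\{M\geq2s\}=\int_0^{1/(4s^2)}\Psi_\nu(r)\,dr=\int_s^\infty p_\nu(u)\,du .
\]
The right hand side tends to $1$ as $s\to0$.
\end{proof}

\section{From short geodesics to flat cylinders}\label{secCylinders}

Call $(X,\lambda)\in\scrT\times\ML$ a {\em regular pair} if $\ell_\lambda(X)=1$ and every component of $X\setminus\lambda$ is a regular ideal polygon. Regularity is preserved by the earthquake along $\lambda$. It is automatic for a unit length lamination that is maximal, that is, whose complementary regions are ideal triangles.

In a regular ideal $n$-gon, the inscribed circle touches each side at one point. Join consecutive points of tangency by horocyclic arcs centred at the ideal vertices. These arcs bound a compact {\em central region}, which lies in the closed inscribed disc. The rest of the polygon consists of $n$ {\em spikes}, each isometric to
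\[
\{z:0<\operatorname{Re}z<2\cos(\pi/n),\ \operatorname{Im}z>1\}
\]
in the upper half plane. We call $r=\log\operatorname{Im}z$ the {\em depth} of $z$. A point of depth $r$ is within distance $r$ of the central region. The part of a spike with depth in a set $I$ has area at most $2\int_I\e^{-r}dr$.

The numbers of sides satisfy $\sum(n-2)=4g-4$. Hence there are at most $12g-12$ spikes, and $n\leq4g-2$. The inradius $\rho$ of the $n$-gon satisfies $\cosh\rho=1/\sin(\pi/n)$, so that
\begin{equation}\label{inradius}
\tfrac12\log3\leq\rho\leq\log(4g).
\end{equation}

The horocyclic arcs in the spikes extend across $\lambda$ to Thurston's {\em horocyclic foliation}, whose transverse measure is length along $\lambda$. Let $q(X,\lambda)$ be the quadratic differential with this vertical foliation and with horizontal foliation $\lambda$. We use the following properties of the construction. They are due to Thurston \cite{Thurston} and Mirzakhani \cite{Mirzakhani} for maximal laminations (see also \cite{Wright}), and to Calderon and Farre \cite{CF1,CF2} for regular pairs in general.

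\begin{enumerate}
\item[(P1)] The map $(X,\lambda)\mapsto q(X,\lambda)$ is a $\Mod$-equivariant Borel bijection from the regular pairs onto the set of $q\in\scrQ$ without horizontal saddle connections. It satisfies $q(E_{t\lambda}X,\lambda)=u_tq(X,\lambda)$.
\item[(P2)] The flat surface $q(X,\lambda)$ is obtained from $X$ by a continuous collapsing map $D$, homotopic to the identity of $S$. Polygons correspond bijectively to zeros, and spikes to horizontal separatrices. The fibre of $D$ over a zero is the corresponding central region. The fibre over the point at distance $r>0$ along a separatrix is the closed horocyclic arc of depth $r$ in the corresponding spike.
\item[(P3)] Away from the central regions, and in local flat coordinates, $x\circ D$ is $1$-Lipschitz and its level sets are the horocyclic leaves. The function $y\circ D$ is locally constant on spikes and along leaves of $\lambda$. Along a geodesic arc transverse to $\lambda$ it is monotone, with variation equal to the $\lambda$-measure of the arc.
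\item[(P4)] The preimage of a closed vertical leaf that avoids the zeros is a closed horocyclic leaf in the same homotopy class.
\end{enumerate}

The Lipschitz constant in (P3) is one because $x\circ D$ is, up to sign and an additive constant, the depth function in each spike, and $\lambda$ has zero area.

Estimates of the type of part (i) below are known from the study of stretch lines \cite{Papadopoulos,Theret}. We need both directions, with constants that are uniform in $X$, $\lambda$ and $\gamma$.

\begin{thm}\label{thmDict}
Let $(X,\lambda)$ be a regular pair, $q=q(X,\lambda)$, and $\gamma$ a curve of hyperbolic length $\ell=\ell_\gamma(X)$.
\begin{enumerate}
\item[(i)] If $\gamma$ is the core of a vertical cylinder of $q$ of width $W\geq1$, then $\ell\leq40g\,\e^{-W/2}$.
\item[(ii)] If $\ell\leq1/(40g)$, then $\gamma$ is a cylinder curve of $q$, with
\begin{equation}\label{dict}
|x_\gamma|\leq\ell,\qquad W_\gamma(q)\geq2\log\frac1{8g\ell}.
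\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $x\in(0,W)$ be the horizontal coordinate on the cylinder. Let $B\subset X$ be the preimage under $D$ of the middle band $\{|x-W/2|<1/2\}$.

A separatrix starts outside the open cylinder, and it travels a distance $W$ each time it crosses the cylinder. Its $k$th passage through the middle band, where $k=0,1,2,\dots$, is therefore a segment of length one that begins at distance at least $(W-1)/2+kW$ from its zero. The set $B$ avoids the central regions, and $\lambda$ has zero area. By (P2),
\[
\area(B)\leq2(12g-12)\sum_{k\geq0}(1-\e^{-1})\,\e^{-(W-1)/2-kW}
\leq24(g-1)\,\e^{1/2}\,\e^{-W/2}.
\]
This is at most $40g\,\e^{-W/2}$.

The function $x\circ D$ on $B$ is locally $1$-Lipschitz, and its range is an interval of length one. By the coarea formula, one of its level sets has length at most $\area(B)$. By (P4), that level set is a simple closed curve homotopic to $\gamma$. Hence $\ell\leq\area(B)$.

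(ii) We first show that the geodesic $\gamma$ stays far from the central regions. Let $o$ be the centre of a complementary polygon, at distance $\delta$ from $\gamma$. The equidistant curve in the annular cover associated with $\gamma$ projects to an essential loop through $o$ of length $\ell\cosh\delta$. The open inscribed disc is embedded, so by \eqref{inradius} this loop has length at least $\log3>1$. Thus $\delta\geq\log(1/\ell)$. By \eqref{inradius} again, the distance from $\gamma$ to every central region is at least
\[
R=\log\frac1{4g\ell}\geq\log10 .
\]

Parametrise $\gamma$ by arc length and put $c=D\circ\gamma$. We claim that no horizontal segment of length less than $R$ joins a point $c(\sigma)$ to a zero. Otherwise $c(\sigma)$ would lie at distance $r<R$ along a separatrix. By (P2), $\gamma(\sigma)$ would then be within distance $r$ of a central region, which we have just excluded.

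Continue a flat coordinate along $c$ to obtain a path $(x(\sigma),y(\sigma))$ in $\RR^2$, with $\sigma\in\RR$ and $x(0)=y(0)=0$. The geodesic $\gamma$ is transverse to $\lambda$, and crosses each spike that it meets from one side to the other. By (P3), we may choose the sign of the coordinate so that $y(\sigma)$ is non-decreasing. It increases by $y_*=i(\gamma,\lambda)>0$ over each period. In particular the holonomy of $c$ is a translation, by some vector $(x_*,y_*)$.

Since $x(\sigma)$ is $1$-Lipschitz, we have $|x_*|\leq\ell$. For $0\leq\sigma\leq\ell$ we also have $|x(\sigma)|\leq\ell$ and $0\leq y(\sigma)\leq y_*$. By periodicity,
\begin{equation}\label{wiggle}
\Big|x(\sigma)-\frac{x_*}{y_*}\,y(\sigma)\Big|\leq2\ell\qquad\text{for all }\sigma\in\RR .
\end{equation}

Consider the strip
\[
\Sigma=\Big\{(x,y)\in\RR^2:\Big|x-\frac{x_*}{y_*}\,y\Big|<R-2\ell\Big\}.
\]
Given $(x,y)\in\Sigma$, choose $\sigma$ with $y(\sigma)=y$. Then $|x-x(\sigma)|<R$ by \eqref{wiggle}. Let $\Phi(x,y)$ be the point of $q$ reached by moving horizontally from $c(\sigma)$ by $x-x(\sigma)$; by the claim, no zero is met on the way. This point does not depend on the choice of $\sigma$, because $c$ moves along a single horizontal leaf on any interval where $y(\sigma)$ is constant.

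A compact horizontal segment without zeros has a flat rectangular neighbourhood, so $\Phi$ is a local isometry. It is invariant under translation by $(x_*,y_*)$. The central line of $\Sigma$ therefore maps to a closed geodesic that avoids the zeros and is homotopic to $c$, and hence to $\gamma$. So $\gamma$ is a cylinder curve with holonomy $(x_*,y_*)$.

The image of $\Phi$ contains no zero, so it cannot reach either boundary component of the maximal cylinder. Consequently
\[
W_\gamma(q)\geq2R-4\ell\geq2\log\frac1{8g\ell}.\qedhere
\]
\end{proof}

Every curve $\gamma$ crosses the lamination of a regular pair. The function $t\mapsto\ell_\gamma(E_{t\lambda}X)$ is therefore strictly convex and proper \cite{Kerckhoff}. Let $t_\gamma$ be the point at which it attains its minimum, and define the {\em depth of the excursion} by
\[
H_\gamma=\max\big\{0,-\log\ell_\gamma(E_{t_\gamma\lambda}X)\big\}.
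\]

\begin{cor}\label{corDict}
For every regular pair and every curve $\gamma$, with $q=q(X,\lambda)$,
\begin{equation}\label{dict2}
\big|H_\gamma-\tfrac12W_\gamma(q)\big|\leq\log(40g).
\end{equation}
If $H_\gamma\geq\log(40g)$, then also $|t_\gamma-\tau_\gamma(q)|\leq\e^{-H_\gamma}/y_\gamma(q)$.
\end{cor}

\begin{proof}
By (P1) and \eqref{scaling}, the width $W_\gamma$ is constant along the earthquake path. If $W_\gamma\geq1$, part (i) of Theorem \ref{thmDict} at time $\tau_\gamma$ gives $H_\gamma\geq\frac12W_\gamma-\log(40g)$. For $W_\gamma<1$ this inequality is trivial.

If $H_\gamma\geq\log(40g)$, part (ii) at time $t_\gamma$ gives $\frac12W_\gamma\geq H_\gamma-\log(8g)$ and $|x_\gamma+t_\gamma y_\gamma|\leq\e^{-H_\gamma}$. If $H_\gamma<\log(40g)$, the remaining half of \eqref{dict2} is trivial.
\end{proof}

\section{From a single surface to the Masur--Veech measure}\label{secSingle}

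We call a random regular pair $(X,\lambda)$ {\em $\nu$-admissible} if $q(X,\lambda)$ almost surely lies in the stratum carrying $\nu$, and the law of $a_Tq(X,\lambda)$ on $\scrQ/\Mod$ converges weakly to $\nu$ as $T\to\infty$. By mixing, this holds whenever the law of $q(X,\lambda)$ is absolutely continuous with respect to $\nu$.

For a fixed surface $X$, the law of $q(X,\lambda)$ is singular. We treat this case by a version of Margulis' thickening argument, which uses the following results.

\begin{enumerate}
\item[(F1)] A non-zero quadratic differential is determined by its Riemann surface and its horizontal foliation. The resulting map to $\scrT\times(\ML\setminus\{0\})$ is a homeomorphism \cite{HM}.
\item[(F2)] For the Thurston measure, almost every $\lambda\in\ML$ is maximal and uniquely ergodic \cite{Masur82}.
\item[(F3)] If $q,q'\in\scrQ$ have the same maximal and uniquely ergodic horizontal foliation, then the Teichm\"uller distance between the surfaces underlying $a_Tq$ and $a_Tq'$ tends to zero as $T\to\infty$ \cite{Masur80}.
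\item[(F4)] In the coordinates $(h(q),v(q))$, the Masur--Veech measure on differentials of arbitrary area is a constant multiple of the product of two Thurston measures \cite{Masur82,Mirzakhani}.
\end{enumerate}

In (F3) no shift of the time parameter is needed, since the common foliation has extremal length $1/T$ on both surfaces.

\begin{thm}\label{thmEqui}
Let $(X,\lambda)$ be a random element of $\scrT\times\ML$ with $\ell_\lambda(X)=1$, such that $\lambda$ has an absolutely continuous direction. Then $(X,\lambda)$ is almost surely regular, and it is $\mu$-admissible.
\end{thm}

\begin{proof}
By (F2), $\lambda$ is almost surely maximal and uniquely ergodic. Hence the pair is regular, and $q=q(X,\lambda)$ lies in the principal stratum.

Fix $\epsilon>0$, and let $\sigma$ be uniformly distributed in $[-\epsilon,\epsilon]$ and independent of $(X,\lambda)$. The Thurston measure is a product in polar coordinates. The law of $\e^\sigma\lambda$ is therefore absolutely continuous with respect to it.

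Let $\mu'$ be a probability measure on $\scrQ$ that is equivalent to the lift of $\mu$. By (F4), its push-forward $h_*\mu'$ is equivalent to the Thurston measure. So the law of $\e^\sigma\lambda$ has a density $\varphi$ with respect to $h_*\mu'$. Given $(X,\lambda,\sigma)$, choose $q'\in\scrQ$ at random according to the conditional measure of $\mu'$ on the fibre $\{h=\e^\sigma\lambda\}$. Then $q'$ has law $(\varphi\circ h)\mu'$, which is absolutely continuous. For $f$ continuous and compactly supported on $\scrQ/\Mod$, mixing gives
\begin{equation}\label{mix}
\lim_{T\to\infty}\EE f(a_Tq')=\int f\,d\mu .
\end{equation}

The differential $q''=a_{\e^{2\sigma}}q$ has horizontal foliation $\e^\sigma\lambda=h(q')$. We claim that, almost surely,
\begin{equation}\label{asym}
f(a_Tq')-f(a_Tq'')\to0\qquad(T\to\infty).
\end{equation}
It suffices to consider sequences $T_n\to\infty$ along which one of the two differentials lies in the support of $f$. After passing to a subsequence and applying mapping classes, that differential converges in $\scrQ$. The other one has the same horizontal foliation, and by (F3) its underlying surface has the same limit. By (F1) the two differentials have the same limit, which proves \eqref{asym}.

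Since $a_Tq''=a_{\e^{2\sigma}}a_Tq$, it follows from \eqref{mix} and \eqref{asym} that
\[
\limsup_{T\to\infty}\Big|\EE f(a_Tq)-\int f\,d\mu\Big|
\leq\sup_{|\sigma|\leq\epsilon}\|f\circ a_{\e^{2\sigma}}-f\|_\infty .
\]
The right hand side tends to zero with $\epsilon$.
\end{proof}

\section{Tail bounds}\label{secTail}

\begin{prop}\label{propTail}
For every $\nu$, the function $s^3p_\nu(s)$ is positive and non-decreasing on $(0,\infty)$. It tends to $\kappa_\nu/2$ as $s\to\infty$.
\end{prop}

\begin{proof}
By \eqref{Psidef}, $\Psi_\nu$ is non-increasing and $\Psi_\nu(r)\to\kappa_\nu$ as $r\to0$. It remains to prove that $\Psi_\nu$ never vanishes. By monotonicity and Proposition \ref{propLaw}, it is enough to show that $\nu\{M<w\}>0$ for every $w>0$.

Smillie and Weiss \cite{SW} proved that every horocycle orbit closure in a stratum contains a differential that is a union of horizontal cylinders and saddle connections. Let $q_0$ be such a differential in the support of $\nu$, and let $y_0>0$ be the least height of its horizontal cylinders. The core of any other cylinder crosses one of these, so it has $y_\gamma\geq y_0$ and $W_\gamma\leq1/y_0$. By \eqref{scaling},
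\[
M(a_Tq_0)\leq\frac1{y_0\sqrt T}<w
\]
for large $T$. The point $a_Tq_0$ is in the support of $\nu$, and $\{M<w\}$ is open in the stratum by Lemma \ref{lemCont}(iii).
\end{proof}

We now compute $\kappa_\mu$. The area Siegel--Veech constant is defined, as in \cite{EKZ}, by
\begin{equation}\label{carea}
\int\sum_{x_\gamma^2+y_\gamma^2\leq L^2}A_\gamma\,d\mu=\pi\carea(g)L^2 .
\end{equation}
By \eqref{SV}, this means that $\int A\,m_\mu(dA)=2\carea(g)$.

\begin{prop}\label{propKappa}
With $d=6g-6$, we have $\kappa_\mu=2\carea(g)/d$.
\end{prop}

\begin{proof}
Two distinct parallel cylinders have disjoint core curves $\gamma_1,\gamma_2$, and satisfy
\[
i(\gamma_1,v)\,i(\gamma_2,h)=i(\gamma_2,v)\,i(\gamma_1,h).
\]
The functions $i(\gamma_1,\cdot)$ and $i(\gamma_2,\cdot)$ are two of the Dehn--Thurston coordinates for a pants decomposition containing both curves. By (F4), the equation defines a null set. So the upper bound in \eqref{kappa} is an equality for $\mu$.

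Next we show that $m_\mu$ is proportional to $(1-A)^{d-3}dA$. This is Vorobets' area law \cite{Vorobets,Goujard}, and we recall the argument. Consider differentials of arbitrary area in the principal stratum, with a marked cylinder, and give this space the Lebesgue measure in period coordinates. Push the measure forward by $(z,A,A_0)$, where $z$ is the holonomy of the cylinder, $A$ its area and $A_0$ the area of its complement. The image is locally finite by \eqref{SV}, and it has three symmetries.

First, it is $\SL(2,\RR)$-invariant in $z$. Second, it is invariant under translation in $A$. Indeed, inserting a band of area $t$ into the cylinder adds to the period coordinates a multiple of the class dual to the core. The coefficient depends only on $t$ and $z$, and $z$ is unchanged, so the Jacobian is one. Third, it is homogeneous of degree $2d$ under scaling of lengths, since the stratum has complex dimension $d$.

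The image measure is therefore a multiple of $dz\,dA\,A_0^{d-3}dA_0$. Normalising $A+A_0=1$ gives the stated form of $m_\mu$. It follows that
\[
\frac{\int A^2\,m_\mu(dA)}{\int A\,m_\mu(dA)}
=\frac{\int_0^1A^2(1-A)^{d-3}dA}{\int_0^1A(1-A)^{d-3}dA}=\frac2d ,
\]
and so $\kappa_\mu=\frac12\cdot\frac2d\cdot2\carea(g)$.
\end{proof}

In particular,
\[
\int_s^\infty p_\mu(u)\,du\sim\frac{\carea(g)}{12(g-1)\,s^2}\qquad(s\to\infty).
\]
It is known that $\carea(2)=19/(6\pi^2)$ \cite{DGZZ}, and that $\carea(g)\to1/4$ as $g\to\infty$ \cite{Aggarwal}. The tail in genus two is thus asymptotic to $19/(72\pi^2s^2)$.

\section{Example: a Teichm\"uller curve in genus three}\label{secExample}

For the Masur--Veech measure we do not have a closed formula for $\Psi_\nu$. One is available in the following case.

The quaternion origami \cite{HS} is a translation surface of genus three made of eight unit squares. Its Veech group is $\SL(2,\ZZ)$. In the horizontal direction, and hence in every rational direction, it splits into two cylinders of equal area. Their holonomy is four times the primitive integer vector in that direction.

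Rescale the surface to unit area, and let $\nu$ be the invariant probability measure on its $\SL(2,\RR)$-orbit. Under (P1), this corresponds to an earthquake-invariant measure for which $X\setminus\lambda$ consists of four regular ideal quadrilaterals.

A $\nu$-random surface determines a Haar-random unimodular lattice in $\RR^2$. Each primitive vector $(x,y)$ with $y>0$ gives two cylinders of area $1/2$ and holonomy $\sqrt2\,(x,y)$. They have time $-x/y$ and width $1/(\sqrt8\,y)$. Hence $\Theta$ consists of the values $-x/y$ for primitive vectors with $0<y\leq1/\sqrt8$.

For the condition $0<y\leq1$, the first hitting time has the density obtained from Hall's distribution \cite{Hall} in \cite{MP}:
\[
\Psi_{\rm H}(r)=\frac3{\pi^2}\times
\begin{cases}
1&(0\leq r\leq1),\\
-1+\frac2r+\frac2r\log r&(1\leq r\leq4),\\
-1+\frac2r+2\sqrt{\frac14-\frac1r}-\frac4r\log\Big(\frac12+\sqrt{\frac14-\frac1r}\Big)&(r\geq4).
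\end{cases}
\]
Applying $a_8$ shows that $\Psi_\nu(r)=\frac18\Psi_{\rm H}(r/8)$, and therefore
\begin{equation}
p_\nu(s)=\frac1{16s^3}\,\Psi_{\rm H}\Big(\frac1{32s^2}\Big).
\end{equation}
In particular $p_\nu(s)=3/(16\pi^2s^3)$ for all $s\geq1/\sqrt{32}$.

\section{Extreme value laws}\label{secExtreme}

Let $[\gamma]$ denote the topological type of a curve, that is, its $\Mod$-orbit. There are finitely many types. For a regular pair and $T>0$, we record the excursions of the earthquake path in the point measure
\begin{equation}
\Xi_T(X,\lambda)=\sum_{\gamma:H_\gamma>0}\delta_{(t_\gamma/T,\ H_\gamma/\sqrt T,\ [\gamma])},
\end{equation}
and we put
\begin{equation}
Z_T(X,\lambda)=\frac1{\sqrt T}\max_{0\leq t\leq T}\log\frac1{\sys(E_{t\lambda}X)} .
\end{equation}
The flat counterpart of $\Xi_T$ is
\begin{equation}
\Xi(q)=\sum_{\gamma:W_\gamma(q)>0}\delta_{(\tau_\gamma(q),\ W_\gamma(q)/2,\ [\gamma])}.
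\end{equation}
These measures live on $\RR\times(0,\infty]\times\{\text{types}\}$, and we use the vague topology. All three objects are $\Mod$-invariant.

\begin{thm}\label{thmEVL}
Let $(X,\lambda)$ be $\nu$-admissible, and let $q$ be distributed according to $\nu$. Then, as $T\to\infty$,
\[
\big(\Xi_T(X,\lambda),\,Z_T(X,\lambda)\big)\longrightarrow\big(\Xi(q),\,\tfrac12M(q)\big)
\]
in distribution. In particular, for every $s>0$,
\begin{equation}\label{EVL}
\lim_{T\to\infty}\PP\big(Z_T(X,\lambda)>s\big)=\int_s^\infty p_\nu(u)\,du .
\end{equation}
\end{thm}

\begin{proof}
Fix a sequence $T_n\to\infty$. By Skorokhod's representation theorem, we can realise the differentials $a_{T_n}q(X,\lambda)$ on one probability space so that they converge almost surely in $\scrQ/\Mod$, with a limit of law $\nu$. After changing the markings, it suffices to prove the following deterministic statement.

{\em Let $(X_n,\lambda_n)$ be regular pairs such that $q_n=a_{T_n}q(X_n,\lambda_n)$ converges to $q$ within a stratum of $\scrQ$. Assume that $q$ has no horizontal saddle connection, and no cylinder with $\tau_\gamma\in\{0,1\}$. Then $\Xi_{T_n}(X_n,\lambda_n)\to\Xi(q)$ and $Z_{T_n}(X_n,\lambda_n)\to\frac12M(q)$.}

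The assumptions on $q$ hold $\nu$-almost surely. The first implies $i(\gamma,h(q))>0$ for every curve $\gamma$. So Lemma \ref{lemCont}(ii) gives
\begin{equation}\label{conv}
W_\gamma(q_n)\to W_\gamma(q),\qquad\text{and}\qquad
\tau_\gamma(q_n)\to\tau_\gamma(q)\ \text{ if }W_\gamma(q)>0 .
\end{equation}

We first show that only finitely many curves matter. Fix $s>0$ and $b\geq1$, and suppose that
\begin{equation}\label{short}
\ell_\gamma(E_{t\lambda_n}X_n)\leq\e^{-s\sqrt{T_n}}\qquad\text{for some }|t|\leq bT_n .
\end{equation}
For large $n$, Theorem \ref{thmDict}(ii) applies to the pair $(E_{t\lambda_n}X_n,\lambda_n)$, whose differential is $u_ta_{T_n}^{-1}q_n$. It shows that $\gamma$ is a cylinder curve of $q_n$, with
\begin{equation}\label{short2}
W_\gamma(q_n)\geq2s-\frac{2\log(8g)}{\sqrt{T_n}},\qquad
\Big|x_\gamma(q_n)+\frac t{T_n}\,y_\gamma(q_n)\Big|\leq\frac1{\sqrt{T_n}} .
\end{equation}
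Hence $y_\gamma(q_n)\leq1/s$ and $|x_\gamma(q_n)|\leq b/s+1$ for large $n$. By Lemma \ref{lemCont}(i), all curves that satisfy \eqref{short} for some large $n$ belong to one finite set $\Gamma_{s,b}$.

Now fix a curve $\gamma$, and write $t_\gamma^n$ and $H_\gamma^n$ for the time and depth of its excursion along the $n$th path. Corollary \ref{corDict}, together with \eqref{scaling} and \eqref{conv}, gives
\[
\frac{H_\gamma^n}{\sqrt{T_n}}\to\frac12W_\gamma(q).
\]
If this limit is positive, the corollary also gives
\[
\Big|\frac{t_\gamma^n}{T_n}-\tau_\gamma(q_n)\Big|\leq\frac1{\sqrt{T_n}\,y_\gamma(q_n)}\to0 .
\]
For large $n$, a continuous test function supported in $[-b,b]\times[s,\infty]\times\{\text{types}\}$ sees only curves of $\Gamma_{s,b}$ in $\Xi_{T_n}$. It sees only finitely many curves in $\Xi(q)$. The two limits above therefore prove that $\Xi_{T_n}\to\Xi(q)$.

We turn to $Z_{T_n}$. The systole is bounded above on $\scrM$, so $\liminf Z_{T_n}\geq0$. If $M(q)>0$, the supremum in \eqref{Mdef} is attained by a curve with $0<\tau_\gamma(q)<1$. Then $t_\gamma^n\in[0,T_n]$ for large $n$, and $Z_{T_n}\geq H_\gamma^n/\sqrt{T_n}$. So in either case $\liminf Z_{T_n}\geq\frac12M(q)$.

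Conversely, suppose $Z_{T_n}\geq s>0$ along a subsequence. After passing to a further subsequence, a single curve $\gamma\in\Gamma_{s,1}$ satisfies \eqref{short} at times $t_n\in[0,T_n]$, and $t_n/T_n$ converges. By \eqref{conv} and \eqref{short2},
\[
W_\gamma(q)\geq2s,\qquad\tau_\gamma(q)=\lim t_n/T_n\in[0,1].
\]
Hence $\frac12M(q)\geq s$, and so $\limsup Z_{T_n}\leq\frac12M(q)$. This proves the deterministic statement.

Finally, \eqref{EVL} follows from Proposition \ref{propLaw}, since the limit distribution has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $p_g=p_\mu$. By Theorem \ref{thmEqui} the pair $(X,\lambda)$ is $\mu$-admissible, so \eqref{main1} is a special case of \eqref{EVL}.

For fixed $Y\in\scrM$ we have, uniformly in $X'\in\scrM$,
\[
d_\scrM(Y,X')=\frac12\log\frac1{\sys(X')}+O(1).
\]
This is a consequence of Minsky's product regions theorem \cite{Minsky}; see \cite{FM}. The maximum in \eqref{main2} is therefore $\frac12\sqrt T\,Z_T+O(1)$, and \eqref{main2} follows from \eqref{EVL} and the continuity of the limit in $s$.

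The properties of the density, including \eqref{main3}, are given by Propositions \ref{propTail} and \ref{propKappa}.
\end{proof}

\end{document}
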